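\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,fullpage,hyperref}

\title{A short proof of the bilinear polynomial ergodic theorem over the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Avg}{\mathrm{A}}
\newcommand{\tA}{\tilde{\mathrm{A}}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Sm}{\mathrm{S}}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\ar}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

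\begin{abstract}
Krause, Mousavi, Tao and Ter\"av\"ainen proved that the ergodic averages
$$\E_{n\in[N]}\Lambda(n)f(T^nx)g(T^{P(n)}x),\qquad \deg P\ge2,$$
converge almost everywhere and obey lacunary $r$-variational estimates for all $r>2$. We give a shorter proof of their theorem, in its full range of exponents. The proof uses no approximant to $\Lambda$ and no adelic or $p$-adic analysis, and it does not assume the unweighted ergodic theorem. Its main point is that a bilinear operator localized at scale $L$ acts on functions with values in a variation space at a cost of only $\log^2L$. Single-scale estimates that save a power of the logarithm are therefore enough.
\end{abstract}

\maketitle

\section{Introduction}

Fix a polynomial $P$ with integer coefficients and degree $d\ge2$. By a \emph{measure-preserving system} we mean a $\sigma$-finite measure space $(X,\nu)$ with an invertible bimeasurable map $T$ that preserves $\nu$. For a weight $w$ on the positive integers, functions $f,g\colon X\to\C$ and a real number $N\ge1$, put
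$$\Avg_{N,w;X}(f,g)(x)\coloneqq\E_{n\in[N]}w(n)f(T^nx)g(T^{P(n)}x).$$
The notation used here and below is collected in Section \ref{sec:notation}.

\subsection{Unweighted ergodic averages}

Krause, Mirek and Tao \cite{KMT} proved almost everywhere convergence and variational estimates for $w=1$. The first half of their argument concerns a single scale $N$. Starting from the inverse theory of Peluse and Prendiville \cite{PP,Peluse}, it shows that only major arc frequencies of $f$ and $g$ matter. The second half controls the major arcs at all scales together. Small scales are treated by a two-parameter Rademacher--Menshov inequality. Large scales are transferred to the adelic integers, where one needs an $L^2\times L^2\to L^q$ estimate on $\Z_p$, for some $q>2$, with constant exactly $1$ for all large primes $p$.

\subsection{Prime-weighted ergodic averages}

Our subject is the corresponding result for the von Mangoldt function $\Lambda$, due to Krause, Mousavi, Tao and Ter\"av\"ainen \cite[Theorem 1.3]{KMTT}.

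\begin{theorem}[Main theorem]\label{main}
Let $(X,\nu,T)$ be a measure-preserving system, let $1<p_1,p_2<\infty$ satisfy $\frac1p\coloneqq\frac1{p_1}+\frac1{p_2}\le1$, and let $f\in L^{p_1}(X)$, $g\in L^{p_2}(X)$. Then $\Avg_{N,\Lambda;X}(f,g)$ converges almost everywhere as $N\to\infty$. Moreover, for all $r>2$ and $\lambda>1$ and every finite $\lambda$-lacunary set $\D\subset[1,\infty)$,
\begin{equation}\label{main-var}
\|(\Avg_{N,\Lambda;X}(f,g))_{N\in\D}\|_{L^p(X;\V^r)}\lesssim_{P,p_1,p_2,r,\lambda}\|f\|_{L^{p_1}(X)}\|g\|_{L^{p_2}(X)}.
\end{equation}
\end{theorem}

We know of two earlier proofs. The one in \cite{KMTT} replaces $\Lambda$ by a Cram\'er approximant, and at a later point by a Heath-Brown approximant. These replacements are justified by sieve theory, Gowers norm estimates and the generalized von Neumann theorem of Ter\"av\"ainen \cite{Ter}. Both halves of \cite{KMT} are then repeated with the weight inserted. Mirek, Wan and Wright \cite{MWW}, building on \cite{KMPWW}, extended the theorem to any number of polynomials of distinct degrees. Their proof also uses the two approximants, the generalized von Neumann theorem, the adelic transfer and $p$-adic estimates. None of these tools is needed below.

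\subsection{Methods of proof}

The argument has three main steps.

First, the norm of a frequency-localized weighted average is bounded by a power of the supremum of its symbol (Proposition \ref{symbol}). This takes the place of Plancherel's theorem in the linear theory. With the classical estimates for exponential sums over primes, it shows that the average at scale $N$ is within $\log^{-7}N$ of a major arc model.

Second, we enlarge the set of major arcs in stages, the $j$-th stage being attached to the scale $L=2^{2^j}$. At that scale the models before and after the enlargement approximate the same average. Their difference $\B$ therefore has norm $O(\log^{-7}L)$. At every scale $N\ge L^2$, the contribution of the new arcs is essentially an average of expressions $\B(F_N,G_N)$, with the same operator $\B$ and with $F_N,G_N$ depending linearly on $f,g$.

Third, any bilinear operator localized at scale $L^{O(1)}$ acts on functions with values in a variation space, at a cost of $O(\log^2L)$, however long the sequences are (Proposition \ref{extension}). This reduces the second step to a linear estimate, and it replaces both the small-scale and the adelic parts of \cite{KMT}. All losses, including the size of $\Lambda$ at scale $L$, are bounded powers of $\log L$. For this reason there is no need to approximate $\Lambda$.

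Several ideas are borrowed. The bilinear circle method, the shifted square function, the two-parameter Rademacher--Menshov argument, and the device of bounding a model operator by comparison with an average at one auxiliary scale all come from \cite{KMT}. Removing the weight by Cauchy--Schwarz before applying the unweighted inverse theorem is an idea of \cite{Ter}, and the substitution of a dual function is as in \cite{PP}. The stopping time and the exponent $2+1/\log L$ in Proposition \ref{extension} are modelled on Bourgain's multi-frequency lemma \cite{Bourgain} and its variational forms \cite{NOT,ZK}. What we add is the formulation of Propositions \ref{extension} and \ref{symbol}, and the observation that together they make the other machinery unnecessary.

Apart from textbook harmonic analysis, we use only the five results stated in Section \ref{sec:quoted}. The only bilinear one is the unweighted single-scale inverse theorem, which is also an input to \cite{KMTT}. The only one more recent than \cite{KMTT} is the Ionescu--Wainger theorem for canonical fractions, which replaces the older Ionescu--Wainger theorem used there. No result of \cite{KMTT}, \cite{MWW} or \cite{Ter} is assumed.

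\section{Notation and quoted results}\label{sec:notation}

\subsection{General notation}

We write $[N]$ for the set of positive integers up to $N$, and $\E$ for an average. In particular $\E_{n\sim N}$ is the average over the integers $N<n\le2N$. We put $e(\theta)=e^{2\pi i\theta}$, $\|f\|_s=\|f\|_{\ell^s(\Z)}$ and $\langle f,g\rangle=\sum_xf(x)\overline{g(x)}$. The distance from $\theta$ to $\Z$ is $\|\theta\|_{\R/\Z}$.

The data $P,p_1,p_2,r,\lambda$ are fixed. Constants implied by $\lesssim$ and $O(\cdot)$, and the meaning of ``sufficiently large'', may depend on them but never on $\D$.

\subsection{Variational norms}

A set $\{N_1<N_2<\cdots\}$ is \emph{$\lambda$-lacunary} if $N_{i+1}>\lambda N_i$ for all $i$. For a finite complex sequence $a=(a_i)$, set
$$\|a\|_{\V^r}\coloneqq\sup_i|a_i|+\sup_{i_0<\dots<i_J}\Big(\sum_{b<J}|a_{i_{b+1}}-a_{i_b}|^r\Big)^{1/r}.$$
This decreases with $r$, so we assume from now on that $2<r\le3$. We have
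\begin{equation}\label{algebra}
\|aa'\|_{\V^r}\le\|a\|_{\V^r}\|a'\|_{\V^r},\qquad\|a\|_{\V^r}\le3\|a\|_{\ell^2}\le3\|a\|_{\ell^1}.
\end{equation}
Cutting a sequence into two consecutive blocks, or adding zeros at its start, costs only a constant factor.

For a bilinear operator $\B$, let $\|\B\|$ be its norm from $\ell^{p_1}\times\ell^{p_2}$ to $\ell^p$. For a family $(\B_N)$, let $\|(\B_N)\|_\V$ be its norm from $\ell^{p_1}\times\ell^{p_2}$ to $\ell^p(\V^r)$. Thus $\|(\B_N)\|_\V\le3\sum_N\|\B_N\|$.

By prolonging slightly the segment from $(\frac12,\frac12)$ to $(\frac1{p_1},\frac1{p_2})$, we fix an \emph{auxiliary pair} $(\tilde p_1,\tilde p_2)$ obeying the hypotheses of Theorem \ref{main}, and $0<\theta<1$, such that $\frac1{p_i}=\frac\theta2+\frac{1-\theta}{\tilde p_i}$. Bilinear complex interpolation gives, for either of the two norms just defined,
\begin{equation}\label{interp}
\|\cdot\|_{(p_1,p_2)}\le\|\cdot\|_{(2,2)}^{\theta}\,\|\cdot\|_{(\tilde p_1,\tilde p_2)}^{1-\theta},
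\end{equation}
where the subscripts indicate the input exponents.

\subsection{Fourier analytic notation}

We write $\hat f(\xi)=\sum_xf(x)e(-x\xi)$. For a positive integer $N$, we use the following average on $\Z$ and its symbol:
$$\tA_{N,w}(f,g)(x)\coloneqq\E_{n\sim N}w(n)f(x+n)g(x+P(n)),\quad\sigma_{N,w}(\xi,\eta)\coloneqq\E_{n\sim N}w(n)e(\xi n+\eta P(n)).$$

Fix a smooth even function $\chi\colon\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Let $\phi$ be its inverse Fourier transform, and put $\phi_\rho(x)=\rho\phi(\rho x)$. For $0<\rho\le\frac12$, let $\Sm_\rho$ be convolution on $\Z$ with $\phi_\rho$. Its multiplier on $[-\frac12,\frac12]$ is $\chi(\xi/\rho)$. The operators $\Sm_\rho$ are uniformly bounded on every $\ell^s$ and are dominated by the Hardy--Littlewood maximal function. Also
\begin{equation}\label{smooth}
\|\Sm_\rho f(\cdot+u)-\Sm_\rho f\|_s\lesssim\rho|u|\,\|f\|_s,\qquad\sum_{|x|>Y}|\phi_\rho(x)|\lesssim(\rho Y)^{-3}.
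\end{equation}

For a positive integer $Q$, let $\Rat_Q\subset\Q/\Z$ be the set of fractions with denominator at most $Q$. It has at most $Q^2$ elements, and they are $Q^{-2}$-separated. Put $f^\alpha(x)=e(-\alpha x)f(x)$ and, for $t\in\Z$,
$$\Pi^t_{Q,\rho}f(x)\coloneqq\sum_{\alpha\in\Rat_Q}e(\alpha x)\,(\Sm_\rho f^\alpha)(x+t),\qquad\Pi_{Q,\rho}\coloneqq\Pi^0_{Q,\rho}.$$
The multiplier of $\Pi^t_{Q,\rho}$ is $\sum_{\alpha\in\Rat_Q}m(\xi-\alpha)$, with $m(\xi)=\chi(\xi/\rho)e(t\xi)$. Finally, if $q$ is the least common denominator of $\alpha,\beta\in\Q/\Z$, we set
$$\ar(\alpha,\beta)\coloneqq\E_{n\in(\Z/q\Z)^\times}e(\alpha n+\beta P(n)).$$
The only bound we need for this sum is $|\ar|\le1$.

\subsection{Quoted results}\label{sec:quoted}

The first result is \cite[Proposition 6.26]{KMT}, applied at scale $2N$. It is a form of the inverse theorem of \cite{PP,Peluse}.

\begin{theorem}[Inverse theorem]\label{inverse}
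Let $C\ge1$ and $0<\delta\le1$. Suppose that $f,g,h$ are $1$-bounded and supported in $[-CN^d,CN^d]$, and that $|\sum_xh(x)\tA_{N,1}(f,g)(x)|\ge\delta N^d$. Then there is a function $G$ with
$$\|G\|_\infty\lesssim1,\qquad\|G\|_1\lesssim N^d,\qquad|\langle g,G\rangle|\gtrsim\delta^{O(1)}N^d,$$
such that $\hat G$ is supported within $O(\delta^{-O(1)}N^{-d})$ of a fraction with denominator $O(\delta^{-O(1)})$. The constants depend only on $P$ and $C$.
\end{theorem}

The second is \cite[Theorems 1.6 and 1.9]{HKLMY}, applied to $P(n)-n$. (In the quadratic case one first reflects and translates to make the coefficients non-negative.)

\begin{theorem}[Improving inequality]\label{improving}
There is $1<s_0<2$, with dual exponent $s_0'$, such that
$$\|\E_{n\sim N}|g(\cdot+P(n)-n)|\,\|_{s_0'}\lesssim N^{d-2d/s_0}\|g\|_{s_0}.$$
\end{theorem}

The third is \cite[Theorem 3.3]{KMPWW}, in the form given in \cite[Theorem 1.9]{KMSZ}. For bounded $Q$ it follows from the sampling principle \cite[Corollary 2.1]{MSW}.

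\begin{theorem}[Ionescu--Wainger theorem for canonical fractions]\label{IW}
For each $1<s<\infty$ there is an even integer $k=k(s)\ge2$ with the following property. Let $m$ be supported in $|\xi|\le(4Q)^{-k}$ and have norm at most $1$ as a Fourier multiplier on $L^k(\R)$. Then $\sum_{\alpha\in\Rat_Q}m(\xi-\alpha)$ has norm $O_{s,\eps}(Q^\eps)$ as a multiplier on $\ell^s(\Z)$, for every $\eps>0$.
\end{theorem}

\begin{theorem}[L\'epingle-type inequality]\label{lepingle}
Let $W$ be a positive integer, and let $\mathrm E_{W,\rho}$ have multiplier $\sum_{a\in\Z}\chi((\xi-a/W)/\rho)$. If $\rho$ runs over a finite subset of $(0,\frac1{4W}]$, then
$$\|(\mathrm E_{W,\rho}f)_\rho\|_{\ell^s(\V^{r_0})}\lesssim_s(r_0-2)^{-1}\|f\|_s\qquad(1<s<\infty,\ 2<r_0\le3).$$
\end{theorem}

For the averages $\frac1t\int_0^tf(x\pm y)\,dy$ on $\R$, this bound is \cite[Corollary 3.6]{ZK} together with the maximal theorem. It passes to convolution with $\phi_\rho$ because $\phi(y)=-\int_0^\infty\phi'(t)1_{|y|\le t}\,dt$, and then to $\mathrm E_{W,\rho}$ by \cite[Corollary 2.1]{MSW}.

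\begin{theorem}[Exponential sums over primes]\label{primes}
Let $A\ge2$, and let the integer $N$ be sufficiently large in terms of $A$.
\begin{itemize}
\item[(i)] If $\alpha,\beta$ have denominators at most $\log^AN$ and $N<y\le2N$, then
$$\Big|\sum_{N<n\le y}\big(\Lambda(n)e(\alpha n+\beta P(n))-\ar(\alpha,\beta)\big)\Big|\lesssim_AN\log^{-A}N.$$
\item[(ii)] There is $A'\ge A$, depending only on $A$ and $P$, such that if $|\sigma_{N,\Lambda}(\xi,\eta)|\ge\log^{-A}N$, then some positive integer $q\le\log^{A'}N$ satisfies
$$N\|q\xi\|_{\R/\Z}+N^d\|q\eta\|_{\R/\Z}\le\tfrac12\log^{A'}N.$$
\end{itemize}
\end{theorem}

Part (i) is the Siegel--Walfisz theorem, summed over residue classes. Part (ii) goes back to Vinogradov. A convenient reference is \cite[Theorem 1.3]{MS} with $H=N$. If $a_d$ is the leading coefficient of $P$, that theorem gives a positive integer $q_0$ such that $q_0$, $N^d\|q_0a_d\eta\|_{\R/\Z}$ and $N\|q_0(\xi+P'(N)\eta)\|_{\R/\Z}$ are all at most $\log^{O(A)}N$. Since $P'(N)$ is an integer of size $O(N^{d-1})$, we can take $q=|a_d|q_0$.

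\section{High-level proof of the theorem}\label{sec:high}

In this section we deduce Theorem \ref{main} from four propositions. They are proved in Sections \ref{sec:single} and \ref{sec:var}.

\subsection{Standard reductions}

The estimate \eqref{main-var} implies convergence. Indeed, we may take $f,g\ge0$. For each positive integer $i$, \eqref{main-var} and monotone convergence show that the averages converge almost everywhere along the powers of $2^{1/i}$. The limit does not depend on $i$, because each of these sequences contains the powers of $2$. As $\lfloor N\rfloor\Avg_{N,\Lambda;X}(f,g)$ is non-decreasing in $N$, the upper and lower limits over all $N$ are within a factor $2^{1/i}$ of this limit. Now let $i\to\infty$.

By Calder\'on's transference principle, it suffices to prove \eqref{main-var} for the shift $x\mapsto x+1$ on $\Z$ and finitely supported $f,g$. Replacing the normalization $1/\lfloor N\rfloor$ by $1/N$ changes the operator by $O(N^{-1}\log2N)$ in norm, which is summable over $\D$. Next,
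$$\frac1N\sum_{n\le N}=\sum_{i\ge1}2^{-i}\cdot\frac1{N/2^i}\sum_{N/2^i<n\le2N/2^i},$$
and each set $2^{-i}\D$ is $\lambda$-lacunary. So it is enough to treat the averages $\frac1N\sum_{N<n\le2N}$ over lacunary sets of positive reals. These vanish for $N<\frac12$, and the scales between $\frac12$ and any fixed constant contribute $O(1)$. Rounding the remaining scales to integers costs $O(N^{-1}\log N)$ each and leaves a $\sqrt\lambda$-lacunary set. After renaming $\lambda$, our task is to show that
\begin{equation}\label{goal}
\|(\tA_{N,\Lambda})_{N\in\D}\|_\V\lesssim1
\end{equation}
when $\D$ is a finite $\lambda$-lacunary set of sufficiently large integers. From now on, families indexed by $N$ are restricted to $N\in\D$.

\subsection{Four propositions}

Define the major arc model with denominators up to $Q$ and width $R$ by
\begin{equation}\label{model}
\M_N^{Q,R}(f,g)(x)\coloneqq\sum_{\alpha,\beta\in\Rat_Q}\ar(\alpha,\beta)\,e((\alpha+\beta)x)\,\tA_{N,1}(\Sm_{R/N}f^\alpha,\Sm_{R/N^d}g^\beta)(x).
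\end{equation}
The last factor is $\M_N^{1,R}(f^\alpha,g^\beta)(x)$. Thus $\M_N^{Q,R}$ is a sum of at most $Q^4$ modulated copies of $\M_N^{1,R}$, with $1$-bounded coefficients that do not depend on $N$ or $R$.

\begin{proposition}[Approximation at one scale]\label{approx}
There is a positive integer $C_0$ such that, for every $C>C_0$ and every integer $N$ sufficiently large in terms of $C$,
$$\|\tA_{N,\Lambda}-\M_N^{Q,R}\|\lesssim_C\log^{-7}N\qquad\text{whenever }\log^{C_0}N\le Q\le R\le\log^CN.$$
\end{proposition}

\begin{proposition}[Extension to variation spaces]\label{extension}
Let $L$ be a sufficiently large integer and put $r_0=2+1/\log L$. Suppose that
$$\B(f,g)(x)=\sum_{u,v\in\Z}\kappa(u,v)f(x+u)g(x+v),\qquad\|\B\|\le\delta,\qquad\sum_{\max(|u|,|v|)>L}|\kappa(u,v)|\le\delta.$$
Then for all finite sequences of functions $(F_i)$, $(G_i)$,
$$\|(\B(F_i,G_i))_i\|_{\ell^p(\V^r)}\lesssim\delta\,(\log L)^2\,\|(F_i)\|_{\ell^{p_1}(\V^{r_0})}\|(G_i)\|_{\ell^{p_2}(\V^{r_0})}.$$
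\end{proposition}

\begin{proposition}[Linear variational estimate]\label{linear}
Let $1<s<\infty$, $\eps>0$, $2<r_0\le3$ and $R\ge2$. Let $(\rho_i)$ be a finite positive sequence with $\rho_i>\lambda\rho_{i+1}$ and $2\rho_i\le(4Q)^{-k(s)}$, and let $t_i=O(R/\rho_i)$ be integers. Then
$$\|(\Pi^{t_i}_{Q,\rho_i}f)_i\|_{\ell^s(\V^{r_0})}\lesssim_{s,\eps}\frac{Q^\eps\log R}{r_0-2}\|f\|_s.$$
\end{proposition}

\begin{proposition}[A single major arc]\label{onearc}
There is $c_1>0$ such that
\begin{align}
\|(\M_N^{1,R})_{N\ge R^2}\|_\V&\lesssim\log^2R&&(R\ge2),\label{onearc-1}\\
\|(\M_N^{1,R}-\M_N^{1,R/2})_{N\ge R^2}\|_\V&\lesssim R^{-c_1}&&(R\ge4).\label{onearc-2}
\end{align}
\end{proposition}

\subsection{Conclusion of the proof}

Put $C_1=C_0+1$ and $C_2=\lceil5/c_1\rceil$, and set
$$L_j=2^{2^j},\qquad Q_j=2^{C_1j},\qquad R_j=Q_j^{C_2}.$$
Thus $\log L_j$ is comparable to $2^j$, while $Q_j$ and $R_j$ are fixed powers of $2^j$. Let $j_0$ be a sufficiently large constant. For $j\ge j_0$, Proposition \ref{approx} with $C=C_1C_2+1$ gives
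\begin{equation}\label{approx-j}
\|\tA_{N,\Lambda}-\M_N^{Q,R_j}\|\lesssim2^{-7j}\qquad\text{for }Q\in\{Q_{j-1},Q_j\}\text{ and all integers }L_j\le N\le L_j^4.
\end{equation}

We may assume that $\min\D\ge L_{j_0}^2$. For the $O(2^j)$ elements of $\D$ with $L_j^2\le N<L_{j+1}^2=L_j^4$, we replace $\tA_{N,\Lambda}$ by $\M_N^{Q_j,R_j}$. By \eqref{approx-j}, the total cost is $O(1)$. Telescoping in $j$, we see that the left side of \eqref{goal} is
\begin{equation}\label{telescope}
\begin{split}
\lesssim1+\|(\M_N^{Q_{j_0},R_{j_0}})_N\|_\V&+\sum_{j>j_0}\|(\M_N^{Q_{j-1},R_j}-\M_N^{Q_{j-1},R_{j-1}})_{N\ge L_j^2}\|_\V\\
&+\sum_{j>j_0}\|(\M_N^{Q_j,R_j}-\M_N^{Q_{j-1},R_j})_{N\ge L_j^2}\|_\V.
\end{split}
\end{equation}
In the first line we treat each pair $(\alpha,\beta)$ separately. The initial term is $O(1)$ by \eqref{onearc-1}. By \eqref{onearc-2}, summed over dyadic $R$, the $j$-th summand is $O(Q_{j-1}^4R_{j-1}^{-c_1})=O(Q_{j-1}^{-1})$.

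It remains to show that the $j$-th summand in the second line is $O(2^{-j})$. Fix $j$, abbreviate $L=L_j$, $Q=Q_j$, $R=R_j$, and put
$$\B_N\coloneqq\M_N^{Q,R}-\M_N^{Q_{j-1},R}.$$
Using \eqref{approx-j} twice at the scale $L$, we obtain
\begin{equation}\label{BL}
\|\B_L\|\lesssim2^{-7j}.
\end{equation}
The operator $\B_L$ has the form required in Proposition \ref{extension}, with
$$|\kappa(u,v)|\le Q^4\,\E_{n\sim L}|\phi_{R/L}(u-n)\,\phi_{R/L^d}(v-P(n))|.$$
By \eqref{smooth}, the mass of $\kappa$ outside $[-L^{d+1},L^{d+1}]^2$ is $O(Q^4L^{-3})=O(2^{-7j})$. So that proposition applies with $L^{d+1}$ in place of $L$ and with $\delta=O(2^{-7j})$.

We now express $\B_N$ through $\B_L$, for $N\ge L^2$. For $N<n\le2N$, set
$$F_{N,n}=\Pi^n_{Q,R/N}f,\qquad G_{N,n}=\Pi^{P(n)}_{Q,R/N^d}g.$$
Since $R/N\le R/(2L)$ and $2R/L<Q^{-2}$, comparison of multipliers shows that for $\alpha,\beta\in\Rat_Q$,
$$\Sm_{R/L}F_{N,n}^\alpha=(\Sm_{R/N}f^\alpha)(\cdot+n),\qquad\Sm_{R/L^d}G_{N,n}^\beta=(\Sm_{R/N^d}g^\beta)(\cdot+P(n)).$$
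Hence $\E_{n\sim N}\B_L(F_{N,n},G_{N,n})(x)$ is the sum, over $(\alpha,\beta)\in\Rat_Q^2\setminus\Rat_{Q_{j-1}}^2$, of
$$\ar(\alpha,\beta)e((\alpha+\beta)x)\,\E_{n\sim N}\E_{u\sim L}(\Sm_{R/N}f^\alpha)(x+n+u)\,(\Sm_{R/N^d}g^\beta)(x+P(n)+P(u)).$$
Deleting the shifts $u$ and $P(u)$ turns this sum into $\B_N(f,g)(x)$. By \eqref{smooth} and H\"older's inequality, the deletion changes the operator by $O(Q^4RL/N)$ in norm. These errors sum over $N\ge L^2$ to $O(Q^4R/L)=O(2^{-j})$.

Finally, $\E_{n\sim N}\psi(n)=\int_1^2\psi(\lceil Nt\rceil)\,dt$ for any $\psi$. By Minkowski's inequality we may therefore fix $t$ and take $n=\lceil Nt\rceil$. Apply Proposition \ref{linear} with $\eps=1/(2C_1)$ and $r_0=2+1/\log(L^{d+1})$. We have $Q^\eps\log R\lesssim2^j$ and $(r_0-2)^{-1}\lesssim2^j$, so
$$\|(F_{N,\lceil Nt\rceil})_{N\ge L^2}\|_{\ell^{p_1}(\V^{r_0})}\lesssim4^j\|f\|_{p_1},\qquad\|(G_{N,\lceil Nt\rceil})_{N\ge L^2}\|_{\ell^{p_2}(\V^{r_0})}\lesssim4^j\|g\|_{p_2}.$$
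Proposition \ref{extension} now gives
$$\|(\B_N)_{N\ge L^2}\|_\V\lesssim2^{-j}+2^{-7j}\cdot4^j\cdot4^j\cdot4^j\lesssim2^{-j}.$$
Thus \eqref{telescope} is $O(1)$. This proves Theorem \ref{main}, given the four propositions.

\section{Estimates at a single scale}\label{sec:single}

\subsection{Bounding an average by its symbol}

We first show that an average with an arbitrary bounded weight is small when $g$ has no large Fourier coefficient.

\begin{lemma}[Fourier control]\label{fourier}
For each $C\ge1$ there is $c_0=c_0(C,P)>0$ such that the following holds. If $w,f,g,h$ are $1$-bounded and $f,g,h$ are supported in $[-CN^d,CN^d]$, then
$$\Big|N^{-d}\sum_xh(x)\tA_{N,w}(f,g)(x)\Big|\lesssim_C(N^{-d}\|\hat g\|_{L^\infty})^{c_0}.$$
\end{lemma}

\begin{proof}
Call the left side $\eps$, and suppose that $\eps>0$. Write $\Delta_yf(x)=f(x)\overline{f(x+y)}$. By Cauchy--Schwarz in $n$,
$$\eps^2N^{2d}\le\E_{n\sim N}\Big|\sum_xh(x)f(x+n)g(x+P(n))\Big|^2=\sum_y\sum_x\Delta_yh(x)\,\tA_{N,1}(\Delta_yf,\Delta_yg)(x).$$
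Only $O(N^d)$ values of $y$ contribute, and each contributes $O(N^d)$. So the sum over $x$ has size $\gtrsim\eps^2N^d$ for $\gtrsim\eps^2N^d$ values of $y$. Apply Theorem \ref{inverse} to each of these. The resulting functions $G_y$ satisfy $\|G_y\|_2^2\lesssim N^d$. Their Fourier transforms are all supported in one union of arcs $\mathfrak M$, of measure $O(\eps^{-O(1)}N^{-d})$. For these $y$,
$$\int_{\mathfrak M}|\widehat{\Delta_yg}(\eta)|^2\,d\eta\ge\frac{|\langle\Delta_yg,G_y\rangle|^2}{\|G_y\|_2^2}\gtrsim\eps^{O(1)}N^d.$$
On the other hand, for fixed $\eta$, the function $y\mapsto\widehat{\Delta_yg}(\eta)$ is the convolution of $\bar g$ with a function of $\ell^2$ norm $\|g\|_2$. Summing over $y$ and using Plancherel's theorem, we find that
$$\eps^{O(1)}N^{2d}\lesssim|\mathfrak M|\,\|\hat g\|_{L^\infty}^2\|g\|_2^2\lesssim\eps^{-O(1)}\|\hat g\|_{L^\infty}^2.$$
The lemma follows.
\end{proof}

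\begin{proposition}[The symbol controls the norm]\label{symbol}
There are $c>0$ and $2<s_1<\infty$, depending only on $P$, with the following property. Let $0<\delta\le1$, and let $|w|\le1$ on $(N,2N]$. For $i=1,2$, let $\T_i$ be a convolution operator on $\Z$ with kernel $\kappa_i$ and multiplier $m_i$. Suppose that
$$\|\T_i\|_{\ell^{s_1}\to\ell^{s_1}}\lesssim1,\qquad\sum_{|x|>N^d}|\kappa_i(x)|\lesssim\delta,\qquad\sup_{\xi,\eta}|\sigma_{N,w}(\xi,\eta)m_1(\xi)m_2(\eta)|\lesssim\delta.$$
Then $\|\tA_{N,w}(\T_1f,\T_2g)\|_1\lesssim\delta^c\|f\|_2\|g\|_2$.
\end{proposition}

\begin{proof}
\emph{Localization.} By duality and interpolation, the $\T_i$ and their adjoints are bounded on $\ell^s$ for $s_1'\le s\le s_1$. In particular $m_i=O(1)$. Truncating $\kappa_i$ to $[-N^d,N^d]$ changes $\T_i$ and $m_i$ by $O(\delta)$, so we may assume that the kernels are supported there. The output at $x$ then depends only on the values of $f,g$ within $O(N^d)$ of $x$. By splitting $\Z$ into intervals of length $N^d$, applying Cauchy--Schwarz and translating, we may assume that $f,g$ are supported within $O(N^d)$ of the origin.

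All functions below are then supported in $[-CN^d,CN^d]$, with $C$ depending only on $P$. Let $c_0$ be given by Lemma \ref{fourier}, and take $s_1=\max(s_0',2+8/c_0)$. We use the normalized norms $\|f\|_{(s)}=N^{-d/s}\|f\|_s$.

\emph{Reduction to bounded functions.} For any $F,G$, Theorem \ref{improving} gives
$$\|\tA_{N,w}(F,G)\|_{(1)}\le N^{-d}\sum_x|F(x)|\,\E_{n\sim N}|G(x+P(n)-n)|\lesssim\|F\|_{(s_0)}\|G\|_{(s_0)}.$$
Hence $\|\tA_{N,w}(\T_1f,\T_2g)\|_{(1)}\lesssim\|f\|_{(s_0)}\|g\|_{(s_0)}$. Since $s_0<2<\infty$, bilinear interpolation reduces the proposition to the bound
$$\|\tA_{N,w}(\T_1f,\T_2g)\|_{(1)}\lesssim\delta^{c_0/4}\qquad\text{for $1$-bounded }f,g.$$
Put $F=\T_1f$, so that $\|F\|_{(s_1)}\lesssim1$. The left side equals $\Gamma(F,\T_2g)$, where
$$\Gamma(F,G)\coloneqq N^{-d}\sum_xh(x)\tA_{N,w}(F,G)(x)$$
for a suitable $1$-bounded $h$, which we now fix.

\emph{The dual function.} Define $H$ by
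$$\overline{H(y)}=\E_{n\sim N}w(n)h(y-P(n))F(y-P(n)+n).$$
Then $\|H\|_{(s_1)}\lesssim1$, and $\Gamma(F,G)=N^{-d}\langle G,H\rangle$ for every $G$. Choose $G=\T_2\T_2^*H$. We have $\|G\|_{(s_1)}\lesssim1$, and by Cauchy--Schwarz
\begin{equation}\label{dual}
|\Gamma(F,\T_2g)|^2\lesssim\|\T_2^*H\|_{(2)}^2=\Gamma(F,G).
\end{equation}
The new function $G$ has small Fourier coefficients. Indeed, $\hat G=|m_2|^2\hat H$, and
$$\overline{\hat H(\eta)}=\sum_xh(x)e(\eta x)\,\E_{n\sim N}w(n)e(\eta P(n))F(x+n).$$
The inner average is obtained from $f$ by applying the multiplier $\sigma_{N,w}(\cdot,\eta)m_1$. Cauchy--Schwarz, Plancherel's theorem and the hypothesis on the symbol therefore give
$$\|\hat G\|_{L^\infty}\lesssim\delta\|h\|_2\|f\|_2\lesssim\delta N^d.$$

\emph{Truncation.} Let $K=\delta^{-c_0/4}$, $F_0=F1_{|F|\le K}$ and $G_0=G1_{|G|\le K}$. Then
$$\|F-F_0\|_{(2)}+\|G-G_0\|_{(2)}\lesssim K^{1-s_1/2}\le\delta.$$
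It follows that $\Gamma(F,G)=\Gamma(F_0,G_0)+O(\delta)$ and $\|\hat G_0\|_{L^\infty}\lesssim\delta N^d$. Lemma \ref{fourier}, applied to $F_0/K$ and $G_0/K$, yields $|\Gamma(F_0,G_0)|\lesssim K^2\delta^{c_0}=\delta^{c_0/2}$. We may assume that $c_0\le1$, and so \eqref{dual} completes the proof.
\end{proof}

\subsection{Approximation by the major arc model}

\begin{proof}[Proof of Proposition \ref{approx}]
With $c$ as in Proposition \ref{symbol} and $\theta$ as in \eqref{interp}, choose $A\ge2$ such that $c\theta A\ge10$. Let $C_0=\lceil A'\rceil$, where $A'$ is given by Theorem \ref{primes}(ii). Constants may now depend on $C$. Write $\Pi=\Pi_{Q,R/N}$ and $\Pi'=\Pi_{Q,R/N^d}$.

\emph{Minor arcs.} We have
\begin{equation}\label{minor}
\tA_{N,\Lambda}(f,g)-\tA_{N,\Lambda}(\Pi f,\Pi'g)=\tA_{N,\Lambda}((1-\Pi)f,g)+\tA_{N,\Lambda}(\Pi f,(1-\Pi')g).
\end{equation}
By Theorem \ref{IW} with $\eps=1/C$, the operators $\Pi,\Pi'$ have norm $O(\log N)$ on $\ell^s$ for $s\in\{s_1,\tilde p_1,\tilde p_2\}$. By \eqref{smooth}, their kernels have mass $O(Q^2R^{-3})=O(\log^{-A}N)$ outside $[-N^d,N^d]$. The arcs on which their multipliers are supported are disjoint, so these multipliers take values in $[0,1]$. If $|\sigma_{N,\Lambda}(\xi,\eta)|\ge\log^{-A}N$, then Theorem \ref{primes}(ii) shows that they equal $1$ at $\xi$ and $\eta$ respectively.

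Proposition \ref{symbol} therefore applies to both terms on the right of \eqref{minor}, with $\delta=\log^{-A}N$, once we divide the weight and each of the two linear operators by $\log2N$. It bounds the norm of \eqref{minor} at the exponents $(2,2)$ by $O(\log^{3-cA}N)$. At the auxiliary pair, H\"older's inequality gives the bound $O(\log^3N)$. By \eqref{interp}, the norm at $(p_1,p_2)$ is $O(\log^{-7}N)$.

\emph{Major arcs.} Normalize $\|f\|_{p_1}=\|g\|_{p_2}=1$. By definition, $\tA_{N,\Lambda}(\Pi f,\Pi'g)-\M_N^{Q,R}(f,g)$ is equal to
$$\sum_{\alpha,\beta\in\Rat_Q}e((\alpha+\beta)x)\,\E_{n\sim N}\big(\Lambda(n)e(\alpha n+\beta P(n))-\ar(\alpha,\beta)\big)\Phi^{\alpha,\beta}_n(x),$$
where $\Phi^{\alpha,\beta}_n(x)=(\Sm_{R/N}f^\alpha)(x+n)\,(\Sm_{R/N^d}g^\beta)(x+P(n))$. By \eqref{smooth} and H\"older's inequality,
$$\|\Phi^{\alpha,\beta}_n\|_p\lesssim1,\qquad\|\Phi^{\alpha,\beta}_{n+1}-\Phi^{\alpha,\beta}_n\|_p\lesssim R/N.$$
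Sum by parts in $n$ and apply Theorem \ref{primes}(i) with $5C+7$ in place of $A$. The $\ell^p$ norm of the difference is then $O(Q^4R\log^{-5C-7}N)=O(\log^{-7}N)$.
\end{proof}

\section{Variational estimates}\label{sec:var}

\subsection{Extension to variation spaces}

A localized operator sees only $O(L)$ scalar sequences at a time. Up to a negligible error, these sequences change value only $L^{O(1)}$ times, so the Rademacher--Menshov argument loses only logarithms of $L$.

\begin{proof}[Proof of Proposition \ref{extension}]
As $L$ is large, we have $r_0\le(2+r)/2$. By \eqref{algebra} and H\"older's inequality, an operator with any summable kernel $\kappa$ satisfies
\begin{equation}\label{crude}
\|(\B(F_i,G_i))_i\|_{\ell^p(\V^r)}\le\|\kappa\|_{\ell^1}\|(F_i)\|_{\ell^{p_1}(\V^r)}\|(G_i)\|_{\ell^{p_2}(\V^r)}.
\end{equation}
This disposes of the part of $\kappa$ outside $[-L,L]^2$. We may thus assume that $\kappa$ is supported in this square and that $\|\B\|\le2\delta$. Testing on point masses gives $|\kappa|\le2\delta$, so $\|\kappa\|_{\ell^1}\lesssim\delta L^2$.

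The output on an interval of length $L$ depends only on the inputs on the concentric interval of length $3L$. By H\"older's inequality over a partition of $\Z$ into such intervals, we may assume that all $F_i,G_i$ are supported on one set of $3L$ points. Put
$$\Phi(x)=\|(F_i(x))_i\|_{\V^{r_0}},\qquad\Psi(x)=\|(G_i(x))_i\|_{\V^{r_0}}.$$

\emph{Shortening the sequences.} Let $\eps=L^{-4r/(r-2)}$, and let $i_1$ be the first index. Given $i_a$, let $i_{a+1}$ be the first $i>i_a$, if there is one, such that for some $x$
$$|F_i(x)-F_{i_a}(x)|>\eps\Phi(x)\qquad\text{or}\qquad|G_i(x)-G_{i_a}(x)|>\eps\Psi(x).$$
By the definition of $\Phi$ and $\Psi$, each of these $6L$ conditions causes at most $\eps^{-r_0}$ stops. The number $J$ of selected indices therefore satisfies $J\le1+6L\eps^{-3}\le L^{O(1)}$.

Let $F_i'=F_{i_a}$, where $i_a$ is the last selected index not exceeding $i$, and define $G_i'$ in the same way. Then $\|(F_i'(x))_i\|_{\V^{r_0}}\le\Phi(x)$. The sequence $(F_i(x)-F_i'(x))_i$ has supremum at most $\eps\Phi(x)$ and $\V^{r_0}$ norm at most $2\Phi(x)$. Its $\V^r$ norm is therefore at most
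$$3\eps^{1-r_0/r}\Phi(x)\le3L^{-2}\Phi(x).$$
The same holds for $G$. By \eqref{crude}, replacing $F_i,G_i$ by $F_i',G_i'$ costs $O(\delta\|\Phi\|_{p_1}\|\Psi\|_{p_2})$.

Repeating a term does not change a variational norm. We may thus discard the unselected indices, relabel, and repeat the last term as needed. The sequences are now $F_1,\dots,F_J$ and $G_1,\dots,G_J$, where $J=2^h$ and $1\le h\lesssim\log L$.

\emph{Dyadic decomposition.} Put $F_0=G_0=0$. For a dyadic interval $U=(a,b]\subset(0,J]$ of integers, write $F_U=F_b-F_a$ and $G_U=G_b-G_a$. For any $0\le a<b\le J$,
$$\B(F_b,G_b)-\B(F_a,G_a)=\B(F_b-F_a,G_b)+\B(F_a,G_b-G_a).$$
Every subinterval of $(0,J]$ is a disjoint union of $O(h)$ dyadic intervals. So the right side is a sum of $O(h^2)$ terms $\B(F_U,G_{U'})$, whose rectangles $U\times U'$ partition $(0,b]^2\setminus(0,a]^2$. These regions are disjoint for disjoint intervals $(a,b]$. By Cauchy--Schwarz we obtain the pointwise bound
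$$\|(\B(F_i,G_i))_i\|_{\V^2}\lesssim h\Big(\sum_{U,U'}|\B(F_U,G_{U'})|^2\Big)^{1/2}.$$
By Khintchine's inequality in two families of independent random signs, this square function is dominated by the expectation of $|\B(\sum_U\pm F_U,\sum_{U'}\pm G_{U'})|$. Take $\ell^p$ norms, use $\|\B\|\le2\delta$, and apply Khintchine's inequality again. This gives
$$\|(\B(F_i,G_i))_i\|_{\ell^p(\V^2)}\lesssim\delta h\,\Big\|\Big(\sum_U|F_U|^2\Big)^{1/2}\Big\|_{p_1}\Big\|\Big(\sum_U|G_U|^2\Big)^{1/2}\Big\|_{p_2}.$$
The dyadic intervals have $h+1$ possible lengths, and those of a given length are disjoint. By H\"older's inequality and the choice of $r_0$,
$$\Big(\sum_U|F_U|^2\Big)^{1/2}\lesssim h^{1/2}J^{1/2-1/r_0}\,\Phi\lesssim h^{1/2}\,\Phi,$$
and likewise for $G$. The resulting bound is $O(\delta h^2\|\Phi\|_{p_1}\|\Psi\|_{p_2})$, as required.
\end{proof}

\subsection{The linear estimate}

Without the shifts, Proposition \ref{linear} is a known type of estimate; see \cite{MST} and \cite[Section 5]{KMSZ}. We give the proof because we need the dependence on $R$ and $r_0$.

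\begin{proof}[Proof of Proposition \ref{linear}]
\emph{Removing the shifts.} For any choice of signs, consider the multiplier
$$m(\xi)=\sum_i\pm\chi(\xi/\rho_i)(e(t_i\xi)-1)$$
on $\R$. Its $i$-th term vanishes for $|\xi|>\rho_i$ and is $O(\min(1,R|\xi|/\rho_i))$. By lacunarity, $m=O(\log R)$. Up to sign, that term has kernel $K_i=\phi_{\rho_i}(\cdot+t_i)-\phi_{\rho_i}$. The functions $K_i$, $K_i'$ and $xK_i(x)$ have $L^1$ norms $O(1)$, $O(\rho_i)$ and $O(R/\rho_i)$ respectively. Hence for $y\ne0$,
$$\sum_i\int_{|x|>2|y|}|K_i(x-y)-K_i(x)|\,dx\lesssim\sum_i\min\Big(1,\rho_i|y|,\frac R{\rho_i|y|}\Big)\lesssim\log R.$$
By the Calder\'on--Zygmund theorem, $m$ has multiplier norm $O_s(\log R)$ on $L^{k(s)}(\R)$. Theorem \ref{IW} and Khintchine's inequality give
$$\Big\|\Big(\sum_i|\Pi^{t_i}_{Q,\rho_i}f-\Pi_{Q,\rho_i}f|^2\Big)^{1/2}\Big\|_s\lesssim Q^\eps\log R\,\|f\|_s.$$
By \eqref{algebra}, we may now assume that all $t_i$ vanish. Put $W=Q!$.

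\emph{The indices with $\rho_i>1/(4W)$.} There are $O(Q^2)$ of these. By the Rademacher--Menshov inequality, the $\V^2$ norm of a sequence $(a_i)$ of this length is dominated by its first term plus $O(\log2Q)$ square functions $(\sum_b|a_{i_{b+1}}-a_{i_b}|^2)^{1/2}$, taken along fixed increasing sequences $(i_b)$. The multipliers
$$\sum_b\pm\big(\chi(\xi/\rho_{i_{b+1}})-\chi(\xi/\rho_{i_b})\big)$$
satisfy Mikhlin's condition uniformly. So Theorem \ref{IW} and Khintchine's inequality bound the contribution of these indices by $O(Q^{\eps/2}\log(2Q)\|f\|_s)$.

\emph{The indices with $\rho_i\le1/(4W)$.} Let $\rho_*$ be the largest such $\rho_i$. Every element of $\Rat_Q$ is a multiple of $1/W$, and comparison of multipliers shows that $\Pi_{Q,\rho_i}=\mathrm E_{W,\rho_i}\Pi_{Q,2\rho_*}$. Theorems \ref{lepingle} and \ref{IW} bound this contribution by $O(Q^\eps(r_0-2)^{-1}\|f\|_s)$.
\end{proof}

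\subsection{A single major arc}

\begin{proof}[Proof of Proposition \ref{onearc}]
Note that $R/N\le N^{-1/2}$ is small, since the elements of $\D$ are large. We have
$$\M_N^{1,R}(f,g)=\int_1^2\big(\Pi^{\lceil Nt\rceil}_{1,R/N}f\big)\big(\Pi^{P(\lceil Nt\rceil)}_{1,R/N^d}g\big)\,dt.$$
Thus \eqref{onearc-1} follows from \eqref{algebra}, H\"older's inequality and Proposition \ref{linear} with $r_0=r$. The same bound holds at the auxiliary pair. By \eqref{interp}, it now suffices to prove \eqref{onearc-2} for $p_1=p_2=2$. Normalize $\|f\|_2=\|g\|_2=1$.

We claim that
\begin{equation}\label{vdc}
|\sigma_{N,1}(\xi,\eta)|\lesssim R^{-1/d}\qquad\text{when }R/8\le\max(N|\xi|,N^d|\eta|)\le2R.
\end{equation}
In this region the symbol equals $\int_1^2e(\xi Nt+\eta P(Nt))\,dt+O(R/N)$, and $R/N\le1/R$. Since $d\ge2$, the coefficient of either $t$ or $t^d$ in the phase has size $\gtrsim R$. So \eqref{vdc} follows from van der Corput's lemma.

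Put $f_N=(\Sm_{R/N}-\Sm_{R/(2N)})f$ and $g_N=(\Sm_{R/N^d}-\Sm_{R/(2N^d)})g$. Then
\begin{equation}\label{twoterms}
(\M_N^{1,R}-\M_N^{1,R/2})(f,g)=\tA_{N,1}(f_N,\Sm_{R/N^d}g)+\tA_{N,1}(\Sm_{R/(2N)}f,g_N).
\end{equation}
For the first term, write $\Sm_{R/N^d}g=g_N'+g_N''$ with $g_N'=\Sm_{1/(RN^d)}g$. Its value at $x$ is
\begin{equation}\label{threeterms}
\tA_{N,1}(f_N,g_N'')(x)+\E_{n\sim N}f_N(x+n)\big(g_N'(x+P(n))-g_N'(x)\big)+g_N'(x)\,\E_{n\sim N}f_N(x+n).
\end{equation}
Plancherel's theorem and lacunarity give
\begin{gather*}
\sum_N\|f_N\|_2^2\lesssim1,\qquad\sum_N\|g_N''\|_2^2\lesssim\log R,\qquad\sum_N\|\E_{n\sim N}f_N(\cdot+n)\|_2^2\lesssim R^{-2/d},\\
\sum_N\max_{N<n\le2N}\|g_N'(\cdot+P(n))-g_N'\|_2^2\lesssim\sup_\eta\sum_{N:\,N^d|\eta|\le1/R}(N^d|\eta|)^2\lesssim R^{-2},
\end{gather*}
where the third bound uses \eqref{vdc} with $\eta=0$.

The operators $\T_1=\Sm_{2R/N}-\Sm_{R/(4N)}$ and $\T_2=\Sm_{2R/N^d}$ fix $f_N$ and $g_N''$ respectively. By \eqref{smooth} and \eqref{vdc}, they satisfy the hypotheses of Proposition \ref{symbol} with $w=1$ and $\delta=R^{-1/d}$. By Cauchy--Schwarz in $N$, the $\ell^1$ norms of the first summand in \eqref{threeterms} therefore sum to $O(R^{-c/d}\log^{1/2}R)$. Those of the second summand sum to $O(R^{-1})$. The third summand has $\ell^1(\Z;\ell^2)$ norm at most
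$$\Big\|\sup_N|g_N'|\Big\|_2\Big(\sum_N\|\E_{n\sim N}f_N(\cdot+n)\|_2^2\Big)^{1/2}\lesssim R^{-1/d}.$$
By \eqref{algebra}, the first term of \eqref{twoterms} is bounded in $\ell^1(\V^r)$ by a negative power of $R$.

The second term is treated by the same steps with the inputs exchanged. One splits $\Sm_{R/(2N)}f$ into $\Sm_{1/(RN)}f$ and a remainder, takes $\T_1=\Sm_{2R/N}$ and $\T_2=\Sm_{2R/N^d}-\Sm_{R/(4N^d)}$, and uses \eqref{vdc} with $\xi=0$ for the average $\E_{n\sim N}g_N(\cdot+P(n))$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Remarks}

\subsection{Other weights}

The proof of \eqref{main-var} used three facts about $\Lambda$: the bound $|\Lambda(n)|\le\log n$, and the two parts of Theorem \ref{primes} with some bounded function $\ar$. The weight $w=1$ has the corresponding properties, with $\ar$ the complete exponential sum and with Weyl's inequality in place of Vinogradov's. So the argument also derives the variational theorem of \cite{KMT} from the inverse theorem.

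\subsection{Siegel zeroes}

In \cite{KMTT}, the major arc approximation must absorb a loss that is superpolynomial in the height of the arcs. A Siegel zero could prevent $\Lambda$ from being approximated that accurately, and this is one reason for introducing the Cram\'er approximant there. With canonical fractions the loss is $Q^4R$, a power of $\log N$, so the Siegel--Walfisz theorem suffices. As in \cite{KMTT}, the resulting constants are ineffective.

\end{document}
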